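\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}\def\P{\mathbb P}
\def\cX{\mathscr X}\def\cC{\mathscr C}\def\cU{\mathscr U}\def\cH{\mathscr H}
\def\fa{\mathfrak a}
\def\CH{\mathrm{CH}}\def\Pic{\mathrm{Pic}}\def\Jac{\mathrm{Jac}}\def\Fil{\mathrm{Fil}}
\def\Div{\mathrm{div}}\def\reg{\mathrm{reg}}\def\res{\mathrm{res}}\def\prim{\mathrm{prim}}
\def\lra{\longrightarrow}

\begin{document}
\title{Infinite $p$-primary torsion in the Chow group of $0$-cycles
of a quintic surface: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Asakura and Saito \cite{AS} found surfaces over a $p$-adic field whose Chow group of
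$0$-cycles has infinite $l$-primary torsion for all primes $l\ne p$.
Asakura \cite{A} then settled the case $l=p$. We give a short proof of his theorem.

\begin{mainthm}[Theorem \ref{final}]
For every prime $p$ there is a smooth quintic surface $X\subset\P^3_{\Q_p}$ such that
$\CH_0(X_K)[p^\infty]$ is infinite for all finite extensions $K/\Q_p$.
\end{mainthm}

The earlier proofs are written in terms of higher Chow groups, but they can be summarized as
follows. Let $\cX$ be a model of $X$, and let $N\subset\CH_1(\cX)$ be generated by the curves
in the special fiber. There is an exact sequence
$$
\CH_0(X)[l^n]\lra N/l^n\lra \CH_1(\cX)/l^n .
$$
So one needs a lower bound for the middle group and an upper bound for its image.
In \cite{AS} the first comes from Hodge theory, applied to a generic surface. The second comes from
a theorem of Saito and Sato \cite{SS}, which requires $l\neq p$.

For $l=p$, Asakura takes a quintic with a four-nodal plane section. The normalization of this curve has
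genus $2$, so Mattuck's theorem gives $\Z_p$-linear relations among the differences $P_i-Q_i$ of the
points over the nodes. His curve has two components modulo $p$, and he must show that a certain linear
form is nonzero on such a relation. This takes a density argument on a $p$-adic parameter
space and a long calculation with Igusa's invariants \cite[\S4.4]{A}.
Moreover, his family is not the universal one, and the exactness statements needed for
the lower bound are checked by computer \cite[\S4.2]{A}.

We keep Asakura's family and remove both calculations.
First, we let the plane section degenerate to \emph{five lines}. Then it is enough to count.
The lines span a group of rank $4$ in $N$. They come from the degree zero part of the Picard group
of an arithmetic surface of genus $2$. That group has $p$-adic rank at most $4+2$, and three
independent classes $P_i-Q_i$ in it die in $\cX$. The theorem follows from the inequality
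$$
4+2-3<4,
$$
and we need to know nothing about the position of $P_i-Q_i$ in the Jacobian.
Second, the tangent space of the family is the degree $5$ part of a complete intersection ideal of
type $(1,2,2,4)$. This lets us prove the exactness statements by hand.

The family, and the use of its nodes together with Mattuck's theorem, are due to Asakura.
The passage from infinitesimal Hodge theory to the lower bound follows Nori \cite{N} and \cite{AS},
and is proved again here. Lemma \ref{symm} is a variant of the symmetrizer lemma \cite{DG}.
Describing a tangent space by a complete intersection ideal containing the Jacobian ideal is a
familiar device in Noether--Lefschetz theory; see for example \cite{Dan}.
Unlike \cite{A}, we do not arrange that $X$ has good reduction, which the theorem does not require.

After recalling standard facts in \S\ref{prelim}, we carry out the count in \S\ref{count} under two
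conditions. In \S\ref{construction} we write down the surface and verify them.

\section{Preliminaries}\label{prelim}
For an abelian group $M$, the kernel and cokernel of multiplication by $n$ are written $M[n]$ and $M/n$.
The letter $K$ stands for a finite extension of $\Q_p$, with ring of integers $O$, residue field $\F$
and ramification index $e$. For projective $O$-schemes, $\CH_1$ is the Chow group of cycles of Krull
dimension one. It has proper push-forward, flat pull-back and a localization sequence
\cite[\S20.1]{F}.

\subsection{Regulator and boundary map}
Let $U$ be a smooth variety over a field of characteristic $0$. An element of $\CH^2(U,1)$ is
represented by a finite sum $\xi=\sum(f_\alpha,D_\alpha)$, where $f_\alpha$ is a nonzero rational function
on a prime divisor $D_\alpha$ and $\sum\Div f_\alpha=0$ on $U$. For each prime $l$ there is a regulator
map to \'etale cohomology,
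$$
\reg:\CH^2(U,1)\lra H^3(U,\mu_l^{\otimes2}),
$$
which commutes with flat pull-back (cf.\ \cite[\S2]{AS}). To describe it, put $D=\bigcup D_\alpha$.
Remove a closed subset $\Sigma\subset D$ of codimension $2$ in $U$ so that $D-\Sigma$ is smooth and the
$f_\alpha$ are units on it. Their Kummer classes form an element of
$H^1(D-\Sigma,\mu_l)=H^3_{D-\Sigma}(U-\Sigma,\mu_l^{\otimes2})$.
Its boundary in $H^4_\Sigma(U,\mu_l^{\otimes2})$ is, up to sign, the class of $\sum\Div f_\alpha$
(see \cite{JSS}), which is zero. So it extends uniquely to $H^3_D(U,\mu_l^{\otimes2})$, and $\reg\,\xi$
is the image of this extension.

Now let $U$ be the generic fiber of a smooth $O$-scheme $\cU$ with special fiber $U_0$, and let $l\neq p$.
Computed on the closures of the $D_\alpha$ in $\cU$, the cycle $\sum\Div f_\alpha$ is a divisor
$\partial\xi$ on $U_0$. Taking the above boundary on $\cU$ instead of $U$ gives the usual formula
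\begin{equation}\label{res}
\res(\reg\,\xi)=\pm c_1(\partial\xi)\quad\text{in }H^2(U_0,\mu_l).
\end{equation}
Here $\res$ is the residue map of the Gysin sequence. It commutes with pull-back by morphisms of
smooth $O$-schemes.

\subsection{Jacobian rings}\label{jacobian}
Put $V=\C[x,y,z,w]$; subscripts denote graded pieces. Suppose that forms $g_1,\dots,g_4$ of degrees
$d_1,\dots,d_4$ have no common zero in $\P^3$. Then their relations are generated by the Koszul relations.
By Macaulay's theorem, $A=V/(g_1,\dots,g_4)$ vanishes in degrees above $\sigma=\sum(d_i-1)$,
we have $A_\sigma\cong\C$, and the pairings $A_m\times A_{\sigma-m}\to A_\sigma$ are perfect.

This applies with $\sigma=12$ to the Jacobian ring $R=V/J$, $J=(F_x,F_y,F_z,F_w)$, of a smooth quintic
$F=0$. By the theory of Griffiths,
$$
H^{2,0}\cong R_1,\qquad H^{1,1}_{\prim}\cong R_6,\qquad H^{0,2}\cong R_{11}.
$$
In a family, the Gauss--Manin connection in a tangent direction $t$ induces the maps $R_1\to R_6$ and
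$R_6\to R_{11}$ given, up to nonzero constants, by multiplication by the class $\kappa(t)\in R_5$ of
the derivative of $F$. For all this see \cite[\S\S6.1, 6.2]{V}.

\section{Surface containing a nodal curve}\label{count}
\subsection{Conditions (A) and (B)}
Let $\cX\subset\P^3_{\Z_p}$ be a quintic which is flat over $\Z_p$, with smooth generic fiber $X$ and
special fiber $Y$. In this section we assume:
\begin{itemize}
\item[$(*)$] $Y\cap\{w=0\}$ is a union of five distinct lines $L_0,\dots,L_4$ defined over $\F_p$,
and $Y$ is smooth along these lines.
\end{itemize}
Then every $1$-cycle $Z$ on $Y_\F$ has intersection numbers $(Z\cdot L_j)$, computed on the smooth locus.
Each line has degree one and meets the other four transversally, so
\begin{equation}\label{lines}
(L_i\cdot L_j)=1\quad(i\ne j),\qquad (L_i\cdot L_i)=-3.
\end{equation}
The two conditions are the following.
\begin{description}
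\item[(A)] $X$ is obtained from a family $X_S\subset\P^3\times S$ of smooth quintics over a smooth
$\Q$-variety $S$ by an embedding $\Q(S)\hookrightarrow\Q_p$. For every smooth morphism $T\to S_\C$
with $T$ affine, the restriction map of Betti cohomology
$$
H^k(\P^3\times T,\Q)\lra H^k(X_T,\Q)
$$
is bijective for $k\le3$.
\item[(B)] There are a regular projective flat curve $\cC$ over $\Z_p$, whose generic fiber $C$ is smooth and
geometrically connected of genus $2$, and a $\Z_p$-morphism $\pi:\cC\to\cX$ with these properties.
\begin{enumerate}
\item[(1)] The special fiber of $\cC$ is a sum $D_0+\dots+D_4$ of prime divisors, and $\pi_*D_j=L_j$.
\item[(2)] For $i=1,2,3$ there are sections $P_i,Q_i\in\cC(\Z_p)$ with $\pi(P_i)=\pi(Q_i)$, such that
$P_i$ meets $D_i$ and $Q_i$ meets $D_{i+1}$.
\end{enumerate}
\end{description}

\subsection{Infinite $p$-primary torsion}
\begin{thm}\label{criterion}
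Assume $(*)$, {\bf(A)} and {\bf(B)}. For each $K$ there is $c>0$ such that
$\#\,\CH_0(X_K)[p^n]\ge c\,p^n$ for all $n$.
\end{thm}
We deduce this from two lemmas, one for each condition.

\begin{lem}\label{lower}
Let $Z$ be a $1$-cycle on $Y_\F$ whose class in $\CH_1(\cX_O)$ is zero.
Then $(Z\cdot L_0)=\dots=(Z\cdot L_4)$.
\end{lem}
\begin{proof}
Let $\cU\subset\cX_O$ be the locus which is smooth over $O$. Its generic fiber is $X_K$, and its special
fiber $U_0$ contains the lines. Write $Z=\sum\Div f_\alpha$, with $f_\alpha$ rational functions on
two-dimensional integral subschemes of $\cX_O$. Those on components of $Y_\F$ contribute principal divisors
on $U_0$, so we may discard them. The others define $\xi\in\CH^2(X_K,1)$ with $\partial\xi=Z|_{U_0}$.

The sum $\xi$ is defined over a finitely generated extension of $\Q(S)$ inside $K$.
Hence it comes from $\CH^2(X_T,1)$, where $T$ is an affine $\Q$-variety, smooth over $S$, having this
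extension as its function field. The integral cohomology groups of $(\P^3\times T)(\C)$ and $X_T(\C)$ are
finitely generated. So for all large primes $l$, the bijectivity in {\bf(A)} holds for $T_\C$ with
coefficients $\Z/l$. By the comparison theorem it holds for \'etale cohomology over $\overline\Q$.
The Hochschild--Serre spectral sequence then gives
$$
H^3(\P^3_T,\mu_l^{\otimes2})\cong H^3(X_T,\mu_l^{\otimes2}).
$$
Pulling back to $K$, we see that $\reg\,\xi$ is the restriction of a class on $\P^3_K$.
By \eqref{res}, $c_1(Z|_{U_0})$ is then the restriction of a class in $H^2(\P^3_\F,\mu_l)$.
Such a class has the same degree on every line. Thus the integers $(Z\cdot L_j)$ are congruent to each other
modulo all large primes, and so they are equal.
\end{proof}

\begin{lem}\label{upper}
There is a constant $c_0$ such that, for all $n$, the lines $L_j$ generate a subgroup of order at most
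$c_0p^{3n}$ in $\CH_1(\cX)/p^n$.
\end{lem}
\begin{proof}
Let $\Pi\subset\Pic(\cC)=\CH_1(\cC)$ consist of the classes of degree zero on $C$.
As $C$ has a rational point, restriction maps $\Pi$ onto $\Jac(C)(\Q_p)$.
The kernel is generated by $D_1,\dots,D_4$, because $D_0+\dots+D_4=\Div\,p$.
By Mattuck's theorem \cite{M}, $\Jac(C)(\Q_p)$ contains $\Z_p^2$ as a subgroup of some finite index $c_0$.
Therefore
$$
\#(\Pi/p^n)\le p^{4n}\cdot c_0p^{2n}.
$$
The degrees of $P_1-Q_1$, $P_2-Q_2$, $P_3-Q_3$ on $(D_1,D_2,D_3)$ are
$$
(1,-1,0),\qquad(0,1,-1),\qquad(0,0,1),
$$
and these form a basis of $\Z^3$. So the three classes generate a subgroup of order $p^{3n}$ in $\Pi/p^n$.
This subgroup is killed by $\pi_*:\Pi/p^n\to\CH_1(\cX)/p^n$. Hence the image of $\pi_*$, which contains all
the $L_j$, has order at most $c_0p^{3n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $N\subset\CH_1(\cX_O)$ be generated by the curves in $Y_\F$. The quotient by $N$ is $\CH_0(X_K)$,
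so the snake lemma gives an exact sequence
\begin{equation}\label{snake}
\CH_0(X_K)[p^n]\lra N/p^n\lra\CH_1(\cX_O)/p^n .
\end{equation}
The pull-back of $L_i$ from $\cX$ to $\cX_O$ is $eL_i$. Let $M_n\subset N/p^n$ be generated by
$eL_1,\dots,eL_4$. By Lemma \ref{lower} there is a well-defined homomorphism
$$
N\lra\Z^4,\qquad Z\longmapsto\bigl((Z\cdot L_i)-(Z\cdot L_0)\bigr)_{1\le i\le4}.
$$
By \eqref{lines} it sends $eL_i$ to $-4e$ times the $i$-th basis vector. Hence
$\#M_n\ge p^{4n}/(4e)^4$. By Lemma \ref{upper} and pull-back, the image of $M_n$ in $\CH_1(\cX_O)/p^n$ has
order at most $c_0p^{3n}$. So the kernel of the second map in \eqref{snake} has at least
$p^n/(c_0(4e)^4)$ elements.
\end{proof}

\section{Construction of the quintic surface}\label{construction}
\subsection{Setting}
Put $q_1=x(x-z)$ and $q_2=y(y-z)$. Their common zeros in the plane $w=0$ are
$$
A_1=(0:0:1),\quad A_2=(1:0:1),\quad A_3=(1:1:1),\quad A_4=(0:1:1).
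$$
Following \cite{A}, consider the quintics
$$
F=G+wH,\qquad G=l_1q_1^2+l_2q_2^2+l_3q_1q_2,
$$
where $l_1,l_2,l_3$ are linear forms in $x,y,z$ and $H$ is a quartic form in $x,y,z,w$.
They depend on $9+35=44$ coefficients. Let $S\subset\mathbb A^{44}_\Q$ be the open set where the surface
$F=0$ is smooth and the $A_i$ are ordinary nodes of the curve $G=0$. Let $X_S\to S$ be the resulting family.

The set $S$ is not empty. Indeed, the $A_i$ are the only base points, so a general member is smooth elsewhere
by Bertini's theorem. It is smooth at $A_i$ when $H(A_i)\ne0$, and $A_i$ is an ordinary node of $G=0$ when
$(l_3^2-4l_1l_2)(A_i)\ne0$.

Now choose the $44$ coefficients in $\Z_p$, algebraically independent over $\Q$, so that
\begin{equation}\label{choice}
l_1\equiv px,\quad l_2\equiv py,\quad l_3\equiv z,\quad H\equiv(q_1+q_2+z^2)^2\pmod{p^2}.
\end{equation}
This can be done one coefficient at a time, since every residue class modulo $p^2$ is uncountable.
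Let $\cX\subset\P^3_{\Z_p}$ be defined by $F=0$. The coefficients give an embedding
$\Q(S)\hookrightarrow\Q_p$, so the generic fiber $X$ is smooth.

Modulo $p$ we have $G\equiv zq_1q_2$. Thus $Y\cap\{w=0\}$ consists of the lines
$$
L_0:z=0,\quad L_1:x=0,\quad L_2:y=0,\quad L_3:x=z,\quad L_4:y=z.
$$
The singular points of their union are the four $A_i$, $(1:0:0)$ and $(0:1:0)$.
At each of these, $F_w=H=1$ in $\F_p$. So $(*)$ holds.

We verify {\bf(A)} and {\bf(B)} in Propositions \ref{propA} and \ref{propB}.
Theorem \ref{criterion} then yields the main result.

\begin{thm}\label{final}
For this smooth quintic $X\subset\P^3_{\Q_p}$, the group $\CH_0(X_K)[p^\infty]$ is infinite for all
finite extensions $K/\Q_p$.
\end{thm}

\subsection{Condition (A)}
For the next two lemmas, fix a complex point $F$ of $S$ and use the notation of \S\ref{jacobian}. Put
$$
I=(w,\,q_1,\,q_2,\,F_w)\subset V.
$$
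The derivatives $F_x,F_y,F_z$ lie in $(w,q_1,q_2)$. Hence $J\subset I$, and the generators of $I$ have no
common zero. Macaulay's theorem applies to $V/I$ with $\sigma=5$ and gives
\begin{equation}\label{hilb}
\dim(V/I)_4=3,\qquad\dim(V/I)_5=1,\qquad I_5V_m=V_{m+5}\quad(m\ge1).
\end{equation}

\begin{lem}\label{tangent}
The map $\kappa$ sends the tangent space of $S$ at $F$ onto $I_5/J_5\subset R_5$.
\end{lem}
\begin{proof}
Let $\fa=(q_1,q_2)\subset\C[x,y,z]$. The derivatives of $F$ along $S$ fill $wV_4+(\fa^2)_5$, while
$I_5=wV_4+\fa_5+F_wV_1$. For a linear vector field $\delta$ in $x,y,z$, we have $\delta F\in J_5$ and
$\delta F\equiv\delta G$ modulo $w$. So it suffices to show that the $\delta G$ span $\fa_5/(\fa^2)_5$,
a space of dimension $17-9=8$.

Suppose $\delta G\in\fa^2$. Then $\delta G$ is singular at $A_i$, which means that the Hessian matrix of $G$
at $A_i$ kills the vector $\delta(A_i)$. As $A_i$ is an ordinary node, $\delta(A_i)$ is proportional to $A_i$.
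The four points are in general position, so $\delta$ is a scalar matrix. Hence the $\delta G$ span a subspace
of dimension at least $9-1=8$.
\end{proof}

\begin{lem}\label{symm}
Let $k=1$ or $6$.
\begin{enumerate}
\item[\rm(1)] If $r\in R_k$ and $I_5r=0$, then $r=0$.
\item[\rm(2)] Let $\psi:I_5\to R_k$ be a linear map with $f\psi(g)=g\psi(f)$ for all $f,g\in I_5$.
Then $\psi$ is multiplication by an element of $R_{k-5}$. In particular, $\psi=0$ if $k=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{hilb}, $r$ is killed by $V_{12-k}$. So $r=0$ by duality in $R$.

(2) Fix $f\in I_4$. We first show that
$$
\theta(a,b):=a\psi(bf)-b\psi(af)\in R_{k+1}
$$
vanishes for all $a,b\in V_1$. The hypothesis on $\psi$ shows that $I_5$ kills $\theta(a,b)$.
Expanding the definition gives
$$
c\,\theta(a,b)+a\,\theta(b,c)+b\,\theta(c,a)=0\qquad(c\in V_1).
$$
By \eqref{hilb} there is $v\in V_4$, not in $I$, with $av,bv\in I_5$. By duality in $V/I$ we can choose $c$
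with $cv\notin I_5$. Multiplying the identity by $v$ gives $cv\,\theta(a,b)=0$. So $\theta(a,b)$ is killed by
$I_5+\C cv=V_5$. Since $k+1+5\le12$, duality in $R$ gives $\theta(a,b)=0$.

Let $g_1,\dots,g_4$ be the generators of $I$; their degrees $d_i$ are at most $4$. Take monomials
$a\in V_{5-d_i}$ and $u\in V_{12-k}$. As $\theta=0$, the number $u\psi(ag_i)\in R_{12}\cong\C$ is unchanged when
a variable of $a$ is exchanged with a variable of $u$. So it depends only on $au$, and we get linear forms
$\gamma_i$ on $V_{17-k-d_i}$ with $\gamma_i(au)=u\psi(ag_i)$.
For $a\in V_{5-d_i}$, $b\in V_{5-d_j}$ and $c\in V_{7-k}$ we have
$$
\gamma_i(abc\,g_j)=c\,bg_j\,\psi(ag_i)=c\,ag_i\,\psi(bg_j)=\gamma_j(abc\,g_i).
$$
Thus the $\gamma_i$ respect the Koszul relations, and $\gamma(\sum g_iv_i)=\sum\gamma_i(v_i)$ defines a linear
form on $I_{17-k}=V_{17-k}$. It satisfies
$$
\gamma(fu)=u\psi(f)\qquad(f\in I_5,\ u\in V_{12-k}).
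$$
In particular $\gamma$ vanishes on $I_5J_{12-k}$, which equals $J_{17-k}$ by \eqref{hilb}.
By duality in $R$, the form $\gamma$ is multiplication by some $r\in R_{k-5}$, and then $\psi(f)=rf$.
\end{proof}

\begin{prop}\label{propA}
Condition {\bf(A)} holds.
\end{prop}
\begin{proof}
Let $T\to S_\C$ be smooth with $T$ affine, and let $h$ be the hyperplane class. In degrees $k\le3$ we have
$H^k(\P^3\times T)=H^k(T)\oplus H^{k-2}(T)h$. This injects into $H^k(X_T)$, as one sees by multiplying by $h$
or $h^2$ and integrating along the fibers. The cokernel is zero for $k\le1$ by the Leray spectral sequence.

Let $k=2$ or $3$. We use two facts from \cite[\S3.2]{De}: the mixed Hodge structure on $H^k(X_T)$ has weights
$\ge k$, and its Hodge filtration $\Fil^a$ lies in the image of $\mathbb H^k(X_T,\Omega^{\ge a})$.
It suffices to show that $\Fil^{k-1}H^k(X_T)$ comes from $\P^3\times T$. For then the Hodge types $(a,b)$ of the
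cokernel satisfy $a,b\le k-2$ and $a+b\ge k$, which is impossible.

Let $\cH^s$ be the relative de Rham cohomology of $X_T/T$. Filtering forms by their degree along $T$ gives the
spectral sequence
$$
E_1^{r,s}=\Gamma(T,\Omega_T^r\otimes\Fil^{a-r}\cH^s)\Longrightarrow\mathbb H^{r+s}(X_T,\Omega^{\ge a}),
$$
in which $d_1$ is the Gauss--Manin connection $\nabla$ \cite{KO}. Here
$$
\cH^0=\mathscr O_T,\qquad\cH^1=\cH^3=0,\qquad\cH^2=\mathscr O_Th\oplus\cH_{\prim}.
$$
Taking $a=0$, we see that a class in $H^k(X_T,\C)$ has a component in the $(k-2)$-th cohomology of
$\Gamma(T,\Omega_T^\bullet\otimes\cH_{\prim})$, and that it comes from $\P^3\times T$ if this component is zero.
Taking $a=k-1$, we see that for a class in $\Fil^{k-1}$ the component is represented by a $\nabla$-closed section
$\eta$ of $\Omega_T^{k-2}\otimes\Fil^1\cH_{\prim}$.

Let $\Theta$ be the tangent space of $T$ at any point. Since $T\to S_\C$ is smooth, Lemma \ref{tangent} gives
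$\kappa(\Theta)=I_5/J_5$.

If $k=2$, then $\eta$ is flat, so its value in $\Fil^1/\Fil^2=R_6$ is killed by $I_5$.
By Lemma \ref{symm}(1), $\eta$ is a section of $\Fil^2$. Its value in $\Fil^2=R_1$ is again killed by $I_5$,
so $\eta=0$.

If $k=3$, then $\eta$ modulo $\Fil^2$ gives at each point a linear map $\psi:\Theta\to R_6$. As $\eta$ is closed,
$\kappa(s)\psi(t)=\kappa(t)\psi(s)$ for $s,t\in\Theta$. By Lemma \ref{symm}(1), $\psi$ vanishes on the kernel of
$\kappa$, so by Lemma \ref{symm}(2) we have $\psi=r\kappa$ with $r\in R_1$. Thus $\eta$ modulo $\Fil^2$ lies
pointwise in the image of the bundle map
$$
\Fil^2\lra\Omega^1_T\otimes(\Fil^1/\Fil^2)
$$
induced by $\nabla$. This map is injective on each fiber by Lemma \ref{symm}(1). Hence there is a section $\tau$
of $\Fil^2$ such that $\eta-\nabla\tau$ lies in $\Omega_T^1\otimes\Fil^2$. The same argument, with $R_1$ in place
of $R_6$, shows that this closed section is zero. So $\eta=\nabla\tau$ is exact.
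\end{proof}

\subsection{Condition (B)}
\begin{prop}\label{propB}
Condition {\bf(B)} holds.
\end{prop}
\begin{proof}
The points $A_i$ are disjoint sections of the plane $\P^2_{\Z_p}=\{w=0\}$. The blow-up of the plane along them
is the subscheme $q_1v=q_2u$ of $\P^2\times\P^1$, where $(u:v)$ are coordinates on $\P^1$.
Let $\cC$ be the strict transform of $G=0$, defined in the blow-up by
$$
l_1u^2+l_2v^2+l_3uv=0,
$$
and let $\pi:\cC\to\cX$ be the projection.

By \eqref{choice} the special fiber is $zuv=0$. So $\cC$ is flat, and its special fiber is the sum of the strict
transforms $D_j$ of the five lines. Explicitly, $z=0$ is $D_0$, $u=0$ is $D_1+D_3$, and $v=0$ is $D_2+D_4$.
This proves {\bf(B)}(1).

The special fiber is singular only over $(1:0:0)$ and $(0:1:0)$, where the blow-up is an isomorphism.
Let $\mathfrak m=(p,y,z)$ be the maximal ideal of the first point in the chart $x=1$.
Then $q_2\in\mathfrak m^2$, and \eqref{choice} gives $G\equiv p$ modulo $\mathfrak m^2$.
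So $\cC$ is regular at this point, and by symmetry at the other one. Hence $\cC$ is regular and $C$ is smooth.
The special fiber is geometrically reduced and geometrically connected, so $C$ is geometrically connected.
It is the normalization of a plane quintic with exactly four nodes, so its genus is $6-4=2$.

Finally, the part of $\cC$ over the section $A_i$ is cut out in $\P^1_{\Z_p}$ by a binary quadratic form
congruent to $uv$ modulo $p$. By Hensel's lemma it consists of two sections, one meeting $u=0$ and the other
meeting $v=0$. For $i=1,2,3$, the two lines through the reduction of $A_i$ are $L_i$ and $L_{i+1}$.
So one section meets $D_i$ and the other meets $D_{i+1}$. Calling them $P_i$ and $Q_i$, we obtain {\bf(B)}(2).
\end{proof}

\end{document}
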